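\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\shE}{\mathscr{E}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\fppf}{{\text{\rm fppf}}}
\newcommand{\Zar}{{\text{\rm Zar}}}
\newcommand{\sob}{{\text{\rm sob}}}
\newcommand{\Set}{{\text{\rm Set}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dirlim}{\varinjlim}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[A short construction of fppf points]
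      {A short construction of points in the fppf topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schr\"oer's theorem that every scheme is the
sobrification of the space of points of its small fppf topos.
The neighborhoods of a topos-theoretical point are written down directly,
by adjoining solutions to those flat systems of equations that are solvable
at a given geometric point. Apart from generalities, the argument needs only
Hilbert's Nullstellensatz and the openness of flat morphisms locally of
finite presentation. It also shows that the small fppf topos has enough points.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Sheaves on a topological space can be studied one stalk at a time.
Grothendieck \cite{SGA4} kept this tool for topoi by turning it into a definition:
A \emph{point} $P$ of a topos $\shE$ is given by a \emph{stalk functor}
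$P^{-1}:\shE\ra(\Set)$ that commutes with finite inverse limits and has a
right adjoint. The isomorphism classes of points form a topological space $|\shE|$.
For the Zariski topos and the \'etale topos of a scheme $X$, this space is $X$ itself.

The fppf topology is less accessible. Its points are governed by local rings
over which every fppf covering splits, and these are not well understood;
see de Jong \cite{deJong} and Gabber and Kelly \cite{GK}.
For the \emph{small} fppf topos $X_\fppf$, whose site consists of the flat
$X$-schemes locally of finite presentation, the rings must moreover be flat
over $X$, so algebraically closed fields usually do not qualify.
Schr\"oer showed that the space of points nevertheless recovers the scheme
(\cite{Schroeer}, Theorems 6.4 and 6.5). The purpose of this note is to give
a simpler proof of his result:

\begin{maintheorem}[see Thm.\ \ref{main}]
Let $X$ be an arbitrary scheme. The canonical map $|X_\fppf|\ra|X_\Zar|=X$
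has a continuous section, and yields an identification
$|X_\fppf|_\sob=X$ of the sobrification.
\end{maintheorem}

The substance of the theorem is that some point of $X_\fppf$ lies over each
$a\in X$. The original proof first develops a theory of fppf-local rings.
It then builds such a ring over the strict henselization, following ideas of
Picavet, and finally descends this ring to a system of neighborhoods indexed
by a category of $5$-tuples. Deligne's Theorem on the existence of points
(\cite{SGA4}, Expos\'e VI, Proposition 9.0) is not an immediate substitute.
Its usual form (\cite{GK}, Theorem 1.6) requires a site with fiber products,
and we shall see that the small fppf site may lack them.

Our proof rests on two simple devices. First, we \emph{enlarge the index set
rather than the ring}. Only finitely presented algebras ever occur, so there
is nothing to descend. Second, all neighborhoods carry a \emph{base point
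with values in one algebraically closed field}. The base point lifts to every
covering by the Nullstellensatz, and it keeps all tensor products nonzero.
So we may adjoin all solutions at once, without making any choices.
Henselian rings, limit theorems for schemes, transfinite recursion and
finiteness properties of coverings play no role.

The pattern of solving all current problems and then repeating countably often
is classical. It underlies Artin's construction of algebraic closures
(\cite{Lang}, Chapter V, \S2), Quillen's small object argument \cite{Quillen},
and Schr\"oer's rings. For pro-objects it appears in the proofs of Deligne's
Theorem (see \cite{Stacks}, Tag 00YN and \cite{Lurie}) and in the work of Kerz
\cite{Kerz}. Closest to our construction is the analysis of Deligne's argument
by Di Liberti and Rogers (\cite{DLR}, Theorem 2.1.5 and Corollary 2.1.7).
They also treat sites without fiber products, and they use finite subsets as
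indices in the presence of what they call terminal improvements.
In general, Deligne's method has to select members of coverings over which two
given germs remain distinct, and it organizes these selections by a
well-ordering. The base point makes this step unnecessary. Even so, we obtain
the conclusion of Deligne's Theorem as a by-product:

\begin{maintheorem}[see Thm.\ \ref{enough}]
The small fppf topos of any scheme has enough points.
\end{maintheorem}

The note is arranged as follows. Sections \ref{recollection} and \ref{opens}
contain two known facts, with complete proofs, which reduce the main theorem to
finding suitable systems of neighborhoods. These are constructed in
Section \ref{construction}, and the proof is finished in Section \ref{points}.
Section \ref{complements} is not needed for the main theorem. There we
discuss enough points, stalks, limit ordinals and other topologies.

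\section{Recollection: The small fppf site and its points}
\label{recollection}

Fix a scheme $X$ and a universe containing $X$ and an infinite set.
All schemes, rings and index sets are taken from this universe.
The objects of the site $(\fppf/X)$ are the $X$-schemes that are flat and
locally of finite presentation. Its morphisms are all $X$-morphisms;
these are automatically locally of finite presentation. The coverings are the
jointly surjective families of flat morphisms. The base-change of a flat
morphism of the site along any morphism of the site, formed in the category of
schemes, lies again in the site. We write $X_\fppf$ for the topos of sheaves.

An open subscheme $V\subset X$ gives the presheaf $h_V(U)=\Hom_X(U,V)$, a
subobject of the terminal sheaf $e$. It is a sheaf, because whether $U$ maps
into $V$ can be checked on any jointly surjective family.
The open subsets of $|X_\fppf|$ are, by definition, the sets
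$\{P\mid P^{-1}(F)\neq\emptyset\}$ attached to the subsheaves $F\subset e$.

Restricting sheaves to open subschemes is the direct image functor for the
canonical map of topoi $X_\fppf\ra X_\Zar$. By adjunction and the Yoneda Lemma,
its preimage functor sends the Zariski sheaf represented by $V$ to $h_V$.
Hence the induced map $\pi:|X_\fppf|\ra|X_\Zar|=X$ is characterized by
\begin{equation}
\label{pi}
\pi(P)\in V\quad\Longleftrightarrow\quad P^{-1}(h_V)\neq\emptyset
\qquad\text{for all open $V\subset X$.}
\end{equation}

Points arise from the following standard criterion
(\cite{SGA4}, Expos\'e IV, 6.8.7). Directed sets are understood to be nonempty.

\begin{lemma}
\label{criterion}
Let $(U_i)_{i\in I}$ be an inverse system in $(\fppf/X)$ over a directed set,
and put $p(W)=\dirlim_i\Hom_X(U_i,W)$. Suppose that
$\coprod_\alpha p(W_\alpha)\ra p(W)$ is surjective for each covering
$(W_\alpha\ra W)_\alpha$. Then $F\mapsto\dirlim_i F(U_i)$ is the stalk functor
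of a point of $X_\fppf$.
\end{lemma}

\begin{proof}
Filtered direct limits of sets commute with finite inverse limits. So our
functor is left exact, and
$p(W_\alpha\times_WW_\beta)=p(W_\alpha)\times_{p(W)}p(W_\beta)$.
This equality and the surjectivity assumption show that
$P_*E:W\mapsto\Map(p(W),E)$ is a sheaf, for every set $E$.

It remains to see that $P_*$ is the desired right adjoint.
A morphism $F\ra P_*E$ is a family of maps $\varphi_W:F(W)\times p(W)\ra E$
with $\varphi_W(s,g\circ f)=\varphi_{W'}(g^*s,f)$ for all $g:W'\ra W$.
Such families correspond bijectively to maps $\psi:\dirlim_iF(U_i)\ra E$,
by the mutually inverse rules
$\psi([t])=\varphi_{U_i}(t,[\id_{U_i}])$ and $\varphi_W(s,[f])=\psi([f^*s])$.
\end{proof}

\section{Open sets in the space of points}
\label{opens}

The next fact is due to Schr\"oer (\cite{Schroeer}, Proposition 3.2).
The argument goes back to the \'etale case in \cite{SGA4}, Expos\'e VIII,
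Proposition 6.1.

\begin{proposition}
\label{subsheaves}
Every subsheaf $F\subset e$ equals $h_V$ for a unique open $V\subset X$.
Consequently, the open subsets of $|X_\fppf|$ are exactly the preimages
$\pi^{-1}(V)$.
\end{proposition}

\begin{proof}
Let $V\subset X$ be the union of the images of all objects $U$ with
$F(U)\neq\emptyset$. It is open, since flat morphisms locally of finite
presentation are open (\cite{EGA}, Theorem 2.4.6). Clearly $F\subset h_V$.
For each $x\in V$, pick such an object $U_x$ whose image contains $x$.
The $U_x\ra V$ form a covering. The sections of $F$ over the $U_x$ agree on
overlaps, because $F$ has at most one section over any object.
They glue, so $F(V)\neq\emptyset$ and $h_V\subset F$.
Uniqueness is clear, and the last assertion follows from (\ref{pi}).
\end{proof}

\section{Construction of saturated systems}
\label{construction}

Fix a geometric point $\bar a:\Spec(\Omega)\ra X$, with $\Omega$ algebraically
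closed. A \emph{pointed system} is an inverse system of affine objects
$U_i=\Spec(B_i)$ in $(\fppf/X)$, indexed by a directed set $I$, together with
compatible $X$-morphisms $\Spec(\Omega)\ra U_i$. In particular, the rings $B_i$
form a direct system with compatible homomorphisms $B_i\ra\Omega$.

\begin{definition}
A \emph{problem} for a pointed system consists of an index $i\in I$,
a flat $B_i$-algebra with a chosen presentation
$$
C=B_i[T_1,\ldots,T_m]/(f_1,\ldots,f_r),
$$
and a $B_i$-homomorphism $C\ra\Omega$. A \emph{solution} is a
$B_i$-homomorphism $C\ra B_j$ for some $j\geq i$. The system is called
\emph{saturated} if every problem has a solution.
\end{definition}

We denote a problem simply by $C$, and its index by $i_C$.
Since the presentation is part of the data, the problems form a set belonging
to our universe. To \emph{extend} a pointed system means to enlarge the ordered
set $I$, keeping all data over the old indices.

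\begin{proposition}
\label{saturation}
Every pointed system extends to a saturated one.
\end{proposition}

\begin{proof}
We first find an extension that solves the problems of the given system.
Let $I^+$ be the set of pairs $(i,S)$, where $i\in I$ and $S$ is a finite set
of problems $C$ with $i_C\leq i$. Declare $(i,S)\leq(i',S')$ if $i\leq i'$ and
$S\subset S'$. This ordered set is directed, because $I$ is.

Give each problem its own variables. Let $B_{(i,S)}$ be obtained from $B_i$ by
adjoining the variables of all $C\in S$ and imposing their equations, with
coefficients mapped to $B_i$. In other words,
$$
B_{(i,S)}=\bigotimes_{C\in S}\big(C\otimes_{B_{i_C}}B_i\big),
$$
with the outer tensor product taken over $B_i$. This algebra is flat and of
finite presentation over $B_i$, so its spectrum is an object of $(\fppf/X)$.
The transition map $B_{(i,S)}\ra B_{(i',S')}$ extends $B_i\ra B_{i'}$ and sends
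each variable to itself. The given maps $B_i\ra\Omega$ and $C\ra\Omega$ combine
to maps $B_{(i,S)}\ra\Omega$, which are compatible with the transition maps.
We thus have a pointed system over $I^+$. It extends the given one, if we
identify $i$ with $(i,\emptyset)$. Every problem $C$ of the given system now has
a solution, since $B_{(i_C,\{C\})}=C$.

Now put $I_0=I$ and $I_{n+1}=I_n^+$, and take the union of these pointed systems
over all $n\geq0$. The index set $\bigcup_nI_n$ is directed. The index of any
problem lies in some $I_n$, and then the problem has a solution over $I_{n+1}$.
\end{proof}

\section{Points over a geometric point}
\label{points}

Write $a\in X$ for the image of $\bar a$.

\begin{proposition}
\label{point}
For every saturated pointed system $(U_i)_{i\in I}$, the functor
$F\mapsto\dirlim_iF(U_i)$ is the stalk functor of a point $P$ of $X_\fppf$,
and $\pi(P)=a$.
\end{proposition}

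\begin{proof}
Let $u_i\in U_i$ be the image of $\Spec(\Omega)$. We claim:
\begin{itemize}
\item[$(*)$] \emph{If $Y\ra U_i$ is flat and locally of finite presentation,
and its image contains $u_i$, then there is a $U_i$-morphism $U_j\ra Y$ for
some $j\geq i$.}
\end{itemize}
Indeed, choose an affine open $\Spec(C)\subset Y$ whose image contains $u_i$.
Then $C$ is flat and of finite presentation over $B_i$, and
$C\otimes_{B_i}\Omega$ is a nonzero finitely generated $\Omega$-algebra.
Hilbert's Nullstellensatz gives a $B_i$-homomorphism $C\ra\Omega$.
After choosing a presentation we have a problem, and any solution yields
$U_j\ra\Spec(C)\subset Y$.

Let $(W_\alpha\ra W)_\alpha$ be a covering and $f:U_i\ra W$ a morphism.
For some $\alpha$, the image of $Y=W_\alpha\times_WU_i$ contains $u_i$.
By $(*)$, the class $[f]\in p(W)$ lifts to $p(W_\alpha)$.
So Lemma \ref{criterion} provides the point $P$.

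Finally, let $V\subset X$ be open. The set $P^{-1}(h_V)$ is nonempty if and only
if some $U_j$ maps into $V$. If this holds, then $a\in V$, because $u_j$ lies
over $a$. Conversely, if $a\in V$, then $(*)$ applied to $Y=V\times_XU_i$ shows
that some $U_j$ maps into $V$. By (\ref{pi}), the points $a$ and $\pi(P)$ have
the same open neighborhoods, so they coincide.
\end{proof}

Given $a\in X$, let $\Omega$ be an algebraic closure of $\kappa(a)$.
The affine open neighborhoods of $a$ form a pointed system.
The construction in Proposition \ref{saturation} extends it to a saturated one,
and we obtain a point $P_a$ with $\pi(P_a)=a$. Its isomorphism class depends
only on $a$, since algebraic closures are unique up to isomorphism and no other
choice was made.

\begin{theorem}
\label{main}
For every scheme $X$, the map $a\mapsto P_a$ is a continuous section for
$\pi:|X_\fppf|\ra|X_\Zar|=X$, and $\pi$ induces a homeomorphism
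$|X_\fppf|_\sob\ra|X_\Zar|_\sob=X$.
\end{theorem}

\begin{proof}
We have just seen that $a\mapsto P_a$ is a section. By
Proposition \ref{subsheaves}, each open subset of $|X_\fppf|$ has the form
$\pi^{-1}(V)$. Its preimage under the section is $V$, so the section is
continuous. Since $\pi$ is surjective, $Z\mapsto\pi^{-1}(Z)$ is an isomorphism
between the ordered sets of closed subsets in $X$ and in $|X_\fppf|$, with
inverse $Z'\mapsto\pi(Z')$. The sobrification of a space is the set of its
irreducible closed subsets, and both this set and its topology are defined in
terms of the ordered set of closed subsets. Hence $\pi$ induces a homeomorphism
on sobrifications. Finally, schemes are sober.
\end{proof}

\section{Complements}
\label{complements}

Starting the construction at other objects of the site gives more points.

\begin{theorem}
\label{enough}
For every scheme $X$, the topos $X_\fppf$ has enough points.
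\end{theorem}

\begin{proof}
Let $U$ be an affine object and $u\in U$. Together with a geometric point
over $u$, it forms a pointed system with a single index.
Proposition \ref{saturation} extends it to a saturated system $(U_i)$, and by
construction all $U_i\ra U$ are flat with $u$ in their image.
Let $P_{U,u}$ be the resulting point.

Suppose that $s,t\in F(U)$ have the same germ at $P_{U,u}$ for each $u\in U$.
Then for each $u$ they agree on a flat $U_i\ra U$ whose image contains $u$.
These morphisms form a covering, so $s=t$. Since every object is covered by
affine ones, the stalk functors of the $P_{U,u}$ are jointly faithful.
They therefore detect monomorphisms and epimorphisms, and hence isomorphisms.
\end{proof}

Following \cite{Schroeer}, call a local ring $R$ \emph{fppf-local} if every
faithfully flat $R$-algebra of finite presentation admits a retraction.
Such rings were not needed above, but they appear as the stalks of the
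structure sheaf at our points:

\begin{proposition}
\label{stalks}
Consider a pointed system, and let $\maxid$ be the kernel of the map from
$R=\dirlim_iB_i$ to $\Omega$. The system is saturated if and only if $R$ is
fppf-local with maximal ideal $\maxid$.
\end{proposition}

\begin{proof}
Suppose the system is saturated. If $b\in B_i$ has nonzero image in $\Omega$,
then $B_i[T]/(bT-1)$ is a problem, so $b$ becomes invertible in $R$.
Thus $R$ is local with maximal ideal $\maxid$. Let $D$ be a faithfully flat
$R$-algebra of finite presentation. Flat algebras of finite presentation descend
through filtered direct limits (\cite{EGA}, Theorems 8.8.2 and 11.2.6), that is,
$D=C\otimes_{B_i}R$ for some flat $B_i$-algebra $C$ of finite presentation.
As $C\otimes_{B_i}\Omega=D\otimes_R\Omega$ is nonzero, the Nullstellensatz turns
$C$ into a problem. A solution $C\ra B_j$ gives a retraction $D\ra R$.

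Conversely, suppose that $R$ is fppf-local with maximal ideal $\maxid$, and let
$C$ be a problem with index $i$. The flat $R$-algebra $C\otimes_{B_i}R$ has a
prime ideal over $\maxid$, so it is faithfully flat and admits a retraction.
The resulting map $C\ra R$ factors over some $B_j$, because $C$ is of finite
presentation.
\end{proof}

The points in \cite{Schroeer} depend on a limit ordinal $\lambda$, and this
parameter is available here as well. If the iteration in
Proposition \ref{saturation} is continued up to $\lambda$, with unions at limit
stages, the resulting system is saturated for the same reason as before.
So each $\lambda$ gives a continuous section for $\pi$.
Schr\"oer's own points also fit into this framework. His rings
$(\O_{X,\bar a})_\lambda$ are fppf-local, and they are filtered direct limits of
rings of affine objects in $(\fppf/X)$ (\cite{Schroeer}, Theorem 5.5 and
Proposition 6.2). By Proposition \ref{stalks} they come from saturated systems,
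so Proposition \ref{point} applies to them.

\medskip
In Sections \ref{recollection}--\ref{points}, the flat morphisms locally of
finite presentation may be replaced by any subclass that contains the open
embeddings and is stable under composition and base-change. In particular,
Theorem \ref{main} holds for the \'etale, smooth and syntomic topologies.
It matters that all jointly surjective families in the class are coverings.
For the Nisnevich topology, Proposition \ref{subsheaves} fails: If $k\subset k'$
is a nontrivial finite separable field extension, then the image of
$h_{\Spec(k')}\ra e$ has a section over $\Spec(k')$ but none over $\Spec(k)$.

We close with the example announced in the introduction.

\begin{proposition}
Let $k$ be a field and $X=\Spec(k[t]/(t^2))$. Then the category $(\fppf/X)$
does not have all fiber products.
\end{proposition}

\begin{proof}
Let $T$ be the coordinate on $\mathbb{A}^1_X$. Suppose the morphism
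$tT:\mathbb{A}^1_X\ra\mathbb{A}^1_X$ and the zero section have a fiber product
$Z$ in $(\fppf/X)$. Then $Z$ represents the functor
$U\mapsto\{s\in\Gamma(U,\O_U)\mid ts=0\}$. Let $s$ be the universal section, and
let $\tau:\mathbb{A}^1_X\ra Z$ be the morphism with $\tau^*s=tT$.
In a flat $k[t]/(t^2)$-module, every element killed by $t$ is a multiple of $t$.
Hence $s=tw$ near the image of the origin. Near the origin we get
$t(\tau^*w-T)=0$, and thus $\tau^*w=T+tg$ for some function $g$.

Consider the sections $\sigma_0,\sigma_1:X\ra\mathbb{A}^1_X$ given by $T=0$ and
$T=t$. Both pull $tT$ back to zero, so $\tau\sigma_0=\tau\sigma_1$.
They agree modulo $t$, so they pull $tg$ back to the same element. This gives
$0=\sigma_1^*\tau^*w-\sigma_0^*\tau^*w=t$, a contradiction.
\end{proof}

\end{document}
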